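\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\bpr}{\noindent{\bf proof:~}}\newcommand{\epr}{\hfill$\blacksquare$\medskip}
\newcommand{\mC}{\mathbb{C}}\newcommand{\mP}{\mathbb{P}}\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}\newcommand{\mR}{\mathbb{R}}\newcommand{\mF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cD}{\mathcal{D}}\newcommand{\ep}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}\newcommand{\bk}{\mathbf{k}}
\begin{document}
\title{Enumeration of hypersurfaces with many singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hypersurfaces of degree $d$ with $k$ prescribed singular points are known to be counted by a universal polynomial when $k$ is at most a constant times $d$. We prove that the same polynomial counts them, up to a relative error exponentially small in $d$, for all $k$ up to a constant times $d^n$. This holds on every smooth projective $n$-fold and for arbitrary singularity types, and the order $d^n$ is the largest possible. We also prove that the generating series of the universal polynomials converge. Together these results give the asymptotic number of hypersurfaces with a small positive density of singular points, for example of plane curves with $\rho d^2$ cusps. No classification of collisions of singular points or of non-reduced hypersurfaces is needed.
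\end{abstract}
\tableofcontents

\section{Introduction, definitions and results}
\subsection{General settings}
Let $X$ be a smooth connected complex projective variety of dimension $n$. Fix a very ample line bundle $H$ and an arbitrary line bundle $L_0$, and put $L=L_0\otimes H^d$. The basic example is the system of plane curves of degree $d$.

Let $\fm\subset\cO_{\mC^n,0}$ be the maximal ideal, let $s\ge2$, and put $\ell=\binom{n+s}{n}$. A {\it singularity type of order $s$} is an irreducible locally closed subset $T\subset\fm^2/\fm^{s+1}$ which is invariant under coordinate changes and multiplication by units, and consists of nonzero jets of the same multiplicity. Its {\it codimension} is $c(T)=\ell-\dim T-n\ge1$. An analytic type of isolated hypersurface singularity with Milnor number $\mu$ is a type of any order $s\ge\mu+1$. So is a topological type of plane curve singularity \cite{GLS,KP}.

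Let $T_1,\dots,T_k$ be types of order $s$, with repetitions allowed. Take a general linear subsystem of $|L|$ of dimension $\sum c(T_i)$. A {\it solution} is a member of this subsystem together with distinct points $p_1,\dots,p_k$ at which it has types $T_1,\dots,T_k$. We study
\[
N=\text{the number of isolated solutions with no other singular points.}
\]
The points are labelled. If the list consists of $k_1,\dots,k_r$ copies of $r$ disjoint types, then $N/(k_1!\cdots k_r!)$ is the degree of the equisingular stratum, taken over its components of expected dimension.

\subsection{The goal of the paper, motivation and main results}
When $L$ is sufficiently ample relative to the singularities, $N$ equals a {\it universal polynomial} $P$ in the Chern numbers of $(X,L)$. We want to know what $N$ is outside this domain. The closest earlier results are these.
\begin{itemize}
\item In 1996 E.~Shustin \cite{Sh} showed that equisingular families of irreducible plane curves are smooth and irreducible under a bound on the number of singular points that is {\it quadratic} in $d$.
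\item In 1998 L.~G\"ottsche \cite{Go} conjectured universality for nodal curves on surfaces; proofs are in \cite{Tz,KST}. For nodal plane curves there is also the recursion of L.~Caporaso and J.~Harris \cite{CH}, valid in all degrees.
\item In 2003 M.~Kazarian \cite{Kaz} gave universal formulae for multisingularities and computed them in low codimension.
\item In 2004 D.~Kerner \cite{Ker} gave an algorithm for plane curves with one singular point. He raised the question of the range of universality, conjectured that it includes all codimensions below $2d-1$, and expected that the remaining cases would have to be computed one at a time.
\item S.~Kleiman and V.~Shende \cite{KS} proved that $N=P$ for plane curves with $k\le2d-2$ nodes. The computations of F.~Block \cite{Bl} indicate that equality stops there.
\item J.~Li and Y.-J.~Tzeng \cite{LT} (for surfaces) and J.~Rennemo \cite{Re} (in all dimensions) proved universality for arbitrary singularities. They also factored the generating series of the $P$'s into universal {\it formal} series. In the nodal case N.~Qviller \cite{Qv} observed numerically that the coefficients grow geometrically.
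\end{itemize}
On a fixed variety these universality theorems require $k=O(d)$, while a hypersurface can carry on the order of $d^n$ singular points. Our main result closes this gap in the order of magnitude.

\begin{Theorem}\label{main}
There is a constant $B=B(X,H,L_0)$ with the following property. If $T_1,\dots,T_k$ are any types of order $s$ and $s^Bk\le d^n$, then $P>0$ and
\[
\left|\frac NP-1\right|\le\left(\frac{s^Bk}{d^n}\right)^{d/(2\ell)}.
\]
\end{Theorem}

For $I\subset\{1,\dots,k\}$ let $P_I$ be the universal polynomial of the types $T_i$, $i\in I$. The {\it residual polynomials} $a_I$ are defined by
\begin{equation}\label{resid}
P_I=\sum_{\text{partitions of }I}\ \prod_{\text{blocks }J}a_J .
\end{equation}
Put $g(T)=\binom{n+c(T)}{n}\deg\overline T$ and $g_i=g(T_i)$.

\begin{Theorem}\label{conv}
Each $a_I$ is a polynomial in $d$ of degree at most $n$, and for all $d\ge0$
\[
|a_I|\le |I|!\;s^{B|I|}\,(d+1)^n\prod_{i\in I}g_i .
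\]
\end{Theorem}

Fix types $T_1,\dots,T_r$, and let $N_\bk,P_\bk$ refer to $\bk=(k_1,\dots,k_r)$ copies of them. Theorem \ref{conv} implies that the series
\begin{equation}\label{Phi}
\Phi(z)=\log\sum_\bk P_\bk\frac{z^\bk}{\bk!}=d^n\Phi_0(z)+d^{n-1}\Phi_1(z)+\dots+\Phi_n(z)
\end{equation}
converges for $\sum g_i|z_i|<s^{-B}$. Taking $d=0$ gives convergence for every pair $(X,L_0)$. In particular the four universal series for surfaces converge near the origin, for any finite set of types.

\subsection{Description of the method}
We lift the stratum to a variety of zero-dimensional schemes, over which its equations are linear. Then we degenerate the linear system by giving each monomial $x^\beta$ a convex weight, as in patchworking and tropical geometry \cite{Mi}. The singular points break into clusters. A cluster of $m$ points uses $O(m)$ monomials, and clusters using disjoint sets of monomials are independent. So the degree becomes a sum over families of disjoint sets of monomials, with non-negative weights. In statistical mechanics such a sum is called a polymer partition function \cite{GK}. For nodal curves the templates of \cite{FM} play a similar role.

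We cannot compute the weights, since they encode all collisions of singular points. The main task is to bound them exponentially in $m$. For this we perturb the equations of each singular point independently. A very small perturbation can only increase the weights, and it turns the generating function into an exact exponential. An induction on scales shows that this exact formula, together with positivity and locality, forces the required bound.

The induction borrows two devices: the decomposition of a sparse set into islands, due to G\'acs (see \cite{DRS}), and van den Berg's comparison of two independent samples \cite{vdB}. The last step of the proof follows the canonical cluster expansion of \cite{PT}.

\subsection{The range of the universality}
The order $d^n$ in Theorem \ref{main} is optimal, because $k\le\sum c(T_i)\le\dim|L|$. The types need not be fixed: their Milnor numbers may grow like a small power of $d$. For plane curves of any topological types with Milnor numbers at most $\mu$, the theorem applies when $k\le d^2/(\mu+1)^B$, with $B$ an absolute constant.

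The proof gives the same estimate if further singular points are allowed, or, for $n\ge2$, if only irreducible hypersurfaces are counted. It does not determine where the exact equality $N=P$ holds, and the value of $B$ it produces is large.

\subsection{Degrees of the equisingular strata}
\begin{Proposition}\label{asym}
Fix $X,H,L_0$ and $s$. There is $\rho_0>0$ such that the following hold.

{\rm(a)} Uniformly for $k\le\rho_0d^n$,
\[
N=\prod_{i=1}^kP_{\{i\}}\cdot\exp\Big(\sum_{i<j}\frac{a_{\{i,j\}}}{P_{\{i\}}P_{\{j\}}}+O\big(k^3/d^{2n}\big)\Big).
\]

{\rm(b)} Fix $T_1,\dots,T_r$. Let $d\to\infty$ with $\sum k_i\le\rho_0d^n$ and each $k_i/d^n$ bounded away from zero. Let $\zeta$ be the small positive solution of $z_i\partial_i\Phi=k_i$. Then
\[
\frac{N_\bk}{\bk!}\sim\frac{\zeta^{-\bk}\exp\Phi(\zeta)}{\sqrt{\det\big(2\pi\,(z_i\partial_i)(z_j\partial_j)\Phi(\zeta)\big)}} .
\]
\end{Proposition}

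For example, using the known counts of plane curves with one and two cusps \cite{Kaz}, the degree of the stratum of plane curves with $k\le\rho_0d^2$ cusps is
\[
\frac{\big(12(d-1)(d-2)\big)^k}{k!}\exp\Big(-\binom k2\frac{35d^2-150d+151}{4(d-1)^2(d-2)^2}+O\big(k^3/d^4\big)\Big).
\]

\subsection{Organization of material}
Section 2 sets up liftings and degenerations. Section 3 decomposes the degree into clusters. Section 4, which is purely combinatorial, bounds the weights of the clusters. The two theorems are proved in section 5, and Proposition \ref{asym} in the Appendix.

\section{Preliminaries}
\subsection{Some definitions}
\subsubsection{On constants}
The letter $C$ denotes positive quantities bounded by $s^{B'}$, with $B'$ depending only on $(X,H,L_0)$. Its value may change from line to line. Distances and diameters in $\mZ^{n+1}$ refer to the maximum norm.

\subsubsection{On variables}
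Choose $x_0,\dots,x_n\in H^0(H)$ without common zeros. They define a finite map $\pi:X\to\mP^n$. Choose $d_0\ge0$ such that $\pi_*(L_0\otimes H^{d_0})$ is $0$-regular, and let $F$ be a basis of $H^0(L_0\otimes H^{d_0+s})$. Then $F$ generates the $s$-jets at every point. Put
\[
D=d-d_0-s,\qquad m_0=\lfloor D/\ell\rfloor,\qquad \Delta=\Big\{\beta\in\mZ_{\ge0}^{n+1}:\ \sum\beta_j=D\Big\}.
\]
For $D\ge0$ the sections $x^\beta\phi$, with $\beta\in\Delta$ and $\phi\in F$, span $H^0(L)$. Every subscheme of length at most $D+1$ imposes independent conditions on $H^0(L)$.

\subsection{Liftings}
We use the lifting of \cite{Go,LT,Re}. A jet $f$ of type $T$ at $p\in X$ defines a scheme $\xi$ with ideal $(f)+\fm_p^{s+1}$. Let $Y_T$ be the closure of the set of pairs $(p,\xi)$ in $X\times\operatorname{Hilb}(X)$. It is irreducible, and carries the bundle $Q_T$ with fibre $H^0(\xi,L)$. For general $\xi$, a general jet vanishing on $\xi$ has type $T$ and determines $\xi$. Hence
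\[
\dim Y_T+c(T)=\operatorname{rk}Q_T\le\ell .
\]

For a set $I$ of labels, each with a type, put $Y_I=\prod Y_{T_i}$ and $Q_I=\bigoplus Q_{T_i}$. Let $\tilde Y_I$ be the closure of the graph of the rational map $(\xi_i)\mapsto\bigsqcup\xi_i$ from $Y_I$ to $\operatorname{Hilb}(X)$, and let $\tilde Q_I$ be the tautological bundle of $L$ on it. By definition
\[
P_I=\int_{\tilde Y_I}c_{\dim Y_I}(\tilde Q_I).
\]
By \cite[Theorem 1.1]{Re} this integral is a polynomial in the Chern numbers of $(X,L)$ depending only on the types. We use only that it is a polynomial in $d$.

\begin{Lemma}\label{one}
For one point of type $T$ and all $d\ge0$,
\[
|P-g(T)H^nd^n|\le Cg(T)(d+1)^{n-1}.
\]
\end{Lemma}
\bpr
Put $c=c(T)$. For large $d$, $P$ is the degree of the locus in $X\times\mP^c$ where the jet of the universal section lies in $\overline T$. The class of this locus is given by the equivariant class of $\overline T\subset\cO/\fm^{s+1}$.

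Degenerate $\overline T$ to a union of coordinate subspaces \cite[Chapter 8]{MS}. This writes its class as a sum of $\deg\overline T$ products of $n+c$ factors $h+c_1(L)+\sum\alpha_j\omega_j$. Here $h$ is the hyperplane class, the $\omega_j$ are the Chern roots of $T^*X$, and $\alpha_j\ge0$, $\sum\alpha_j\le s$. The coefficient of $h^c$ is therefore a sum of $g(T)$ products of $n$ factors $c_1(L)+\sum\alpha_j\omega_j$. It is symmetric in the $\omega_j$, and integration over $X$ gives the estimate.
\epr

We also need the {\it persistence of isolated zeros}. Work over an algebraically closed field with a nontrivial absolute value. Let a section of a rank $q$ bundle on a $q$-dimensional variety depend algebraically on a parameter $\ep$. Then an isolated zero at $\ep=0$ has zeros arbitrarily close to it for all small $\ep$. Indeed, the total zero locus contains a curve through this point on which $\ep$ is not constant, and continuity of roots applies.

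\subsection{Degenerations}
\subsubsection{The degree of a system}
Let $K_0$ be algebraically closed of characteristic zero, and let $\mF/K_0$ be finitely generated of transcendence degree $y$. A {\it system} is a finite family $w=(w_b)_{b\in\cB}$ in an $\mF$-vector space $Q$ of dimension $y+c$, with $c\ge0$.

If $w$ does not span $Q$, put $\deg w=0$. Otherwise let $f$ be a generic vector of $\ker(\mF^\cB\to Q)$, let $u_1,\dots,u_c$ be generic vectors of $\mF^\cB$, and put
\[
E=\mF(\lambda_1,\dots,\lambda_c,u_1,\dots,u_c,f),\qquad u_0=f-\sum\lambda_ju_j .
\]
The field $E$ has transcendence degree $(c+1)|\cB|$ over $K_0$. Define $\deg w=[E:K_0(u_0,\dots,u_c)]$ if this is finite, and $\deg w=0$ otherwise.

Geometrically, the kernels sweep out a cone in $K_0^\cB$, and $\deg w$ counts its intersections with a generic affine $c$-plane, sheet by sheet. This description gives three rules.
\begin{itemize}
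\item[(D1)] The degree depends only on the $K_0$-span of $w$.
\item[(D2)] It is multiplicative for direct sums of systems over algebraically independent fields.
\item[(D3)] It vanishes if $w$ is defined over a subfield of transcendence degree less than $y$.
\end{itemize}

Let $N^0_I$ be the degree of the system $(x^\beta\phi)$ in the generic fibre of $Q_I$. If $|I|\le m_0$, then $H^0(L)$ generates $\tilde Q_I$ everywhere, and the Segre class of the kernel bundle is $c(\tilde Q_I)$. Thus
\begin{equation}\label{small}
N_I^0=P_I\qquad\text{for }|I|\le m_0 .
\end{equation}

\subsubsection{Places and their masses}
Let $K=\mC((t^\mR))$ be the field of Hahn series. It is algebraically closed and spherically complete, with value group $\mR$ and residue field $\mC$. We use the standard facts on valuations found in \cite{EP}.

Let $Y$ be a complex variety of dimension $y$. A {\it place} of $Y$ is a real valuation $v$ of $K(Y)$, extending that of $K$, whose residue field $\mC(v)$ has transcendence degree $y$. By Abhyankar's inequality no larger degree is possible. Write $\cO_v,\fm_v$ for the valuation ring and its maximal ideal.

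A system $w$ spanning $Q$ over $K(Y)$ generates a free $\cO_v$-module $M$. It reduces to a system $\bar w$ in $M/\fm_vM$. Define the {\it mass} $\mu_w(v)=\deg\bar w$. For a non-spanning system put $\mu_w=0$. These masses are a higher rank analogue of the measures of \cite{CL}.

\begin{Lemma}\label{mass}
Give $K(u)=K(u_0,\dots,u_c)$ the Gauss valuation, and extend it to an algebraic closure $\Omega$. Of the $\deg w$ embeddings $E\to\Omega$ over $K(u)$, each induces a place of $Y$, and exactly $\mu_w(v)$ induce the place $v$. In particular $\deg w=\sum_v\mu_w(v)$.
\end{Lemma}
\bpr
Suppose $\mu_w(v)>0$. Take coordinates for $f$ in a basis of $\ker(\cO_v^\cB\to M)$, and give $E$ the Gauss extension of $v$. Its residue field is the field $E$ of the system $\bar w$. So it restricts to the Gauss valuation of $K(u)$, with residue degree $\mu_w(v)$.

Conversely, take an extension of the Gauss valuation of $K(u)$ to $E$, and let $v$ be its restriction to $K(Y)$. The images of $\bar u_0,\dots,\bar u_c$ in the reduction of $M$ are linearly dependent. This is an irreducible condition of codimension $y$ over $\mC(v)$, whereas the coordinates of $\bar u$ are independent over $\mC$. Hence $v$ is a place, and $\bar u$ is a generic point of the dependency locus.

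In particular the images of $\bar u_1,\dots,\bar u_c$ are independent, so $\lambda$ and $f$ are integral. The residues of $\lambda,u_1,\dots,u_c,f$ generate $\mC(v)(\bar u)$. By counting, they are algebraically independent over $\mC(v)$. So our valuation is the Gauss extension of $v$, and $\mu_w(v)>0$.

There is no ramification, since the value group is $\mR$, and no defect, since the residue characteristic is zero. The number of embeddings inducing a given valuation is therefore its residue degree.
\epr

A place of $Y\times Y'$ restricts to places $v,v'$ of the factors. Conversely, given $v$ and $v'$, there is exactly one place $v\otimes v'$ extending both in which $\mC(v)$ and $\mC(v')$ are algebraically independent. Its residue field is their compositum. To see this, use spherical completeness to write an element of $K(Y)\otimes_KK(Y')$ as $\sum c_{ij}f_i\otimes f'_j$, where the residues of the $f_i$, and those of the $f_j'$, are linearly independent over $\mC$. Its value must be $\min v(c_{ij})$. This formula defines a valuation because $\mC(v)\otimes\mC(v')$ is a domain.

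\section{Decomposition of the lifted strata}
\subsection{The two systems}
Call the points of $\mZ^{n+1}$ with coordinate sum $D$ {\it sites}. A {\it box} is a nonempty set of the form
\[
G=\{\beta\in\Delta:\ b_j\le\beta_j\le b_j',\ j=0,\dots,n\}.
\]
In particular $\Delta$ is a box. Choose real numbers $\nu(\beta)$, linearly independent over $\mQ$, with
\[
0<\nu(\beta)-\sum\beta_j^2<1 .
\]
Fix also $\ep\in K^*$. For a box $G$ and a label set $I$ we consider two systems in the fibre of $Q_I$ over $K(Y_I)$.
\begin{itemize}
\item The system $w_I$ consists of the vectors $w_{\beta,\phi}=t^{\nu(\beta)}x^\beta\phi$, for $\beta\in G$ and $\phi\in F$. For $G=\Delta$ its degree is $N_I^0$.
\item The {\it perturbed} system $w^\ep_I$ consists of the $w_{\beta,\phi}$ and all the vectors $\ep w^{(i)}_{\beta,\phi}$, $i\in I$. Here $w^{(i)}$ is the component of $w$ in the summand $Q_{T_i}$.
\end{itemize}
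Write $\mu,\mu^\ep$ for their masses. The perturbed system always spans, and by (D1) and (D2)
\begin{equation}\label{product}
\deg w_I^\ep=\prod_{i\in I}\deg w_{\{i\}} .
\end{equation}

\subsection{The support of a group of singular points}
Let $v$ be a place of $Y_I$ and let $J\subset I$ be nonempty. Let $M_J$ be the $\cO_v$-module generated by the images of the $w_{\beta,\phi}$ in $Q_J$. The {\it support} of $J$ is
\[
\sigma(J)=\{\beta\in G:\ \text{the image of some }w_{\beta,\phi}\text{ is not in }\fm_vM_J\}.
\]
It is nonempty and depends only on the restriction $v_J$ of $v$ to $K(Y_J)$. Also $\sigma(J')\subset\sigma(J)$ for $J'\subset J$. We use these same supports for both systems.

\begin{Lemma}\label{size}
$|\sigma(J)|\le2\ell|J|$.
\end{Lemma}
\bpr
Choose a basis of $M_J$ among the generators. It involves a set $S_0$ of at most $\ell|J|$ sites.

Let $\beta\in\sigma(J)\setminus S_0$. Some $w_{\beta,\phi}$ has a coordinate of value zero in this basis. The vectors $x^\beta\phi$ are defined over $\mC(Y_J)$, so this coordinate equals $t^{\nu(\beta)-\nu(\beta')}h$, with $\beta'\in S_0$ and $h\in\mC(Y_J)$. Thus $\nu(\beta)-\nu(\beta')\in v(\mC(Y_J)^*)$. For distinct $\beta$ these numbers are independent over $\mQ$. By Abhyankar's inequality there are at most $\dim Y_J\le\ell|J|$ of them.
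\epr

A {\it step} is a difference $e_l-e_j$ of two basis vectors of $\mZ^{n+1}$. For $i\in I$ put
\[
\psi_i(\beta)=\sum_j\beta_j^2+\langle\beta,\tau_i\rangle,\qquad \tau_i=\Big(v\big(\tfrac{x_j}{x_0}(p_i)\big)\Big)_{j=0}^n .
\]
A {\it position} of $i$ is a site $\alpha_i\in G$ at which no step within $G$ decreases $\psi_i$. Positions exist because $G$ is finite.

\begin{Lemma}\label{near}
Choose positions $\alpha_i$ and put $m=|J|$. Every site of $\sigma(J)$ is within distance $2n(s+1)m$ of some $\alpha_i$ with $i\in J$.
\end{Lemma}
\bpr
Put $b=(s+1)m$, and let $\beta\in G$ be farther than $2nb$ from all these $\alpha_i$. The coordinates of $\beta-\alpha_i$ sum to zero. So there are indices $j,l$ with $(\beta-\alpha_i)_j\ge2b$ and $(\alpha_i-\beta)_l\ge2b$.

Put $\delta_i=e_l-e_j$. Then $\alpha_i-\delta_i\in G$, so $\langle\delta_i,2\alpha_i+\tau_i\rangle\le2$ by the definition of a position. Therefore
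\[
-\langle\delta_i,2\beta+\tau_i\rangle\ge8b-2 .
\]
Now consider
\[
t^{\nu(\beta)}x^\beta\phi\,\prod_{i\in J}\Big(1-\frac{x^{\delta_i}}{x^{\delta_i}(p_i)}\Big)^{s+1}.
\]
Its exponents are $\beta+\delta$, where $\delta=\sum q_i\delta_i$ and $q=\sum q_i\le b$. They lie in $G$, since a coordinate is moved only in a direction where it has room at least $2b$.

This section vanishes to order $s+1$ at each $p_i$, so its image in $Q_J$ is zero. A term with $q\ge1$ is $w_{\beta+\delta,\phi}$ times a scalar of value
\[
\nu(\beta)-\nu(\beta+\delta)-\sum q_i\langle\delta_i,\tau_i\rangle\ \ge\ q(8b-2)-2q^2-1>0 .
\]
Hence the image of $w_{\beta,\phi}$ lies in $\fm_vM_J$.
\epr

\subsection{Clusters and their weights}
Call a partition of $I$ {\it split} at $v$ if its blocks have pairwise disjoint supports. The common refinement of two split partitions is split, so there is a unique finest one. Its blocks are the {\it clusters} of $v$. Call $v$ {\it indecomposable} if there is only one cluster. A split partition is the finest one exactly when $v_J$ is indecomposable for each block $J$.

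\begin{Lemma}\label{factor}
Let $I=J\sqcup J'$ be split at $v$. If $v=v_J\otimes v_{J'}$ then $\mu(v)=\mu(v_J)\mu(v_{J'})$, and otherwise $\mu(v)=0$. The same holds for $\mu^\ep$.
\end{Lemma}
\bpr
In the reduction of $M_J\oplus M_{J'}$, every generator has at most one nonzero component. So the generators span this reduction, and $M_I=M_J\oplus M_{J'}$ by Nakayama's lemma. In particular $w_I$ spans if and only if $w_J$ and $w_{J'}$ do. Up to zero vectors, $\bar w_I$ is the direct sum of $\bar w_J$ and $\bar w_{J'}$. Apply (D2) if $\mC(v_J)$ and $\mC(v_{J'})$ are independent, and (D3) if they are not.

For the perturbed system, let $M_J^\ep$ be the corresponding module. It contains $M_J$ and the $\ep M_{\{i\}}$, $i\in J$. If $\beta\notin\sigma(J)$, then $\beta\notin\sigma(\{i\})$ for $i\in J$. So every generator indexed by $\beta$ has its $J$-component in $\fm_vM_J^\ep$, and the same argument applies.
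\epr

Let $U_G(S,J)$ be the total mass $\mu$ of the indecomposable places of $Y_J$ with support $S$. Define $U^\ep_G(S,J)$ in the same way from $\mu^\ep$. Lemmas \ref{mass} and \ref{factor} give
\begin{equation}\label{decomp}
\deg w_I=\sum_{\text{partitions of }I}\ \ \sum_{(S_J)\text{ disjoint}}\ \ \prod_{\text{blocks }J}U_G(S_J,J),
\end{equation}
and likewise for $w_I^\ep$ and $U_G^\ep$.

For given $G$ and $J$, only finitely many places have $\mu>0$. If $\ep$ is small enough, all the vectors $\ep w^{(i)}_{\beta,\phi}$ lie in $\fm_vM_J$ at each of these places, so that $\mu^\ep(v)=\mu(v)$ there. Thus
\begin{equation}\label{domin}
0\le U_G(S,J)\le U^\ep_G(S,J)\qquad\text{for all sufficiently small }\ep .
\end{equation}

Fix types $T_1,\dots,T_k$ and numbers $\rho_i\ge0$ with $\sum g_i\rho_i\le1$. For $\mathbf m\in\mZ_{\ge0}^k$ let $J_{\mathbf m}$ have $m_i$ labels of type $T_i$. Put
\begin{equation}\label{W}
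W_G(S,m)=\sum_{|\mathbf m|=m}U^\ep_G(S,J_{\mathbf m})\frac{\rho^{\mathbf m}}{\mathbf m!},\qquad \cN(G)=\sum_SW_G(S,1).
\end{equation}

A {\it configuration} $\omega$ is a finite set of pairs $(S,m)$, where $m\ge1$ and the $S$ are disjoint nonempty finite sets of sites. Its {\it size} $m(\omega)$ is the sum of the $m$'s. Its weight $W_G(\omega)$ is the product of the $W_G(S,m)$. We also write $\omega$ for the union of its sets.

\begin{Lemma}\label{axioms}
There is $\kappa$ with $1\le\kappa\le C$ for which the following hold, for all $\ep$, $\rho$ and $G$.
\begin{itemize}
\item[\rm(W1)] $W_G(S,m)=0$ unless $S\subset G$, $|S|\le\kappa m$ and $\diam S\le\kappa m^2$.
\item[\rm(W2)] If $G'=G\cap\{\beta_l\le b\}$ is a box and $S\subset\{\beta_l<b-\kappa m\}$, then $W_{G'}(S,m)=W_G(S,m)$. The same holds for cuts $\beta_l\ge b$.
\item[\rm(W3)] $\sum_\omega W_G(\omega)z^{m(\omega)}=\exp(z\cN(G))$, and $\cN(G)\le\kappa(1+\diam G)^n$.
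\end{itemize}
\end{Lemma}
\bpr
Take $\kappa\ge2\ell+4n(s+1)$.

(W1) The bound on $|S|$ is Lemma \ref{size}. At an indecomposable place, the $m$ balls of Lemma \ref{near} cannot be divided into two groups with disjoint unions. This bounds the diameter.

(W2) Write $\sigma,\sigma'$ for the supports in $G,G'$. If $\sigma(J)\subset G'$, then by Nakayama's lemma the generators outside $G'$ affect none of the modules, and they reduce to zero. So the supports, the clusters and the mass are the same in $G$ and $G'$.

It remains to show that $\sigma'(J)=S$ implies $\sigma(J)\subset G'$. By Lemma \ref{near} for one point, each position $\alpha_i$ in $G'$ is within $2n(s+1)$ of $S$. So its $l$-th coordinate is less than $b$, and it is also a position in $G$. By Lemma \ref{near} in $G$, the set $\sigma(J)$ lies within $4n(s+1)m$ of $S$, and hence in $G'$.

(W3) The identity follows from (\ref{product}) and (\ref{decomp}). To bound $\cN(G)$, divide the monomials of $G$ by their common factor. This does not change $\deg w_{\{i\}}$, and gives a subsystem of $H^0(L_0\otimes H^{d'})$ with $d'\le d_0+s+(n+1)\diam G$. By persistence of isolated zeros, its degree is at most that of the complete system. By Lemma \ref{one} this is at most $Cg_i(1+\diam G)^n$. Enlarge $\kappa$ accordingly.
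\epr

\section{The bound on the weights}
\begin{Proposition}\label{bound}
Suppose non-negative numbers $W_G(S,m)$ satisfy {\rm(W1)--(W3)}. Then there is $A\le(2\kappa)^{B'}$, with $B'$ depending only on $n$, such that for all $G,\beta,m$
\[
\sum_{S\ni\beta}W_G(S,m)\le A^m .
\]
\end{Proposition}
The proof occupies this section.

\subsection{Scales and pieces}
Let $R_0$ be a sufficiently large multiple of $\kappa$, the factor depending only on $n$. Put
\[
R_{j+1}=R_j^4,\qquad\Lambda_j=R_j^3,\qquad\eta_j=R_j^{-6n-3},\qquad
\theta=2\sum_j\eta_j(3\Lambda_j)^{2n}R_j\le\frac1{10\kappa}.
\]

The {\it $R$-components} of a configuration are obtained by joining two of its pairs when their sets are at distance at most $R$. A {\it piece of level $j$} is a configuration $\Pi$ such that:
\begin{itemize}
\item $\Pi$ has exactly one $R_j$-component, and $m(\Pi)\le R_j$;
\item for each $i<j$, every $R_i$-component of $\Pi$ has size greater than $R_i$.
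\end{itemize}
We consider only pieces satisfying the bounds in (W1). For these, $\diam\Pi+R_j\le\Lambda_j$.

Pieces of levels $i\le j$ are {\it compatible} if their distance exceeds $R_i$. Configurations correspond bijectively to families of pairwise compatible pieces. To get the pieces, remove the $R_0$-components of size at most $R_0$, then the $R_1$-components of the rest of size at most $R_1$, and so on.

A piece of level $i$ {\it avoids} a finite set of sites $\Gamma$ if its distance from $\Gamma$ exceeds $R_i$. For $z>0$ let
\[
Z_j^G(\Gamma)=\sum_\omega W_G(\omega)z^{m(\omega)},
\]
summed over the configurations whose pieces have level at most $j$ and avoid $\Gamma$. Put $Z_{-1}^G=1$. Grouping configurations by their pieces of level greater than $j$, we get from (W3)
\begin{equation}\label{defect}
\exp\cD_j(G):=\frac{\exp(z\cN(G))}{Z_j^G(\emptyset)}=1+\sum_{\omega}W_G(\omega)z^{m(\omega)}\frac{Z_j^G(\omega)}{Z_j^G(\emptyset)} .
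\end{equation}
Here $\omega$ runs over the nonempty configurations all of whose pieces have level greater than $j$. In particular $\cD_j\ge\cD_{j+1}\ge0$.

We will prove the following statements by induction on $j$.
\begin{itemize}
\item[(I$_j$)] For all $G,\Gamma,\beta$, summing over the pieces of level $j$ that contain $\beta$ and avoid $\Gamma$,
\[
\sum_\Pi W_G(\Pi)z^{m(\Pi)}\frac{Z^G_{j-1}(\Gamma\cup\Pi)}{Z^G_{j-1}(\Gamma)}\le\eta_j .
\]
\item[(II$_j$)] $\cD_j(G)\le1$ whenever $\diam G\le R_{j+2}$.
\end{itemize}

\subsection{Comparison of two sums}
Fix $j$, and for any site $\beta$ put $q(\beta;G,\Gamma)=Z_j^G(\Gamma\cup\{\beta\})/Z^G_j(\Gamma)$. The weight of a piece {\it in $(G,\Gamma)$} is $W_G(\Pi)$ if it avoids $\Gamma$, and zero otherwise.

\begin{Lemma}\label{compare}
Suppose {\rm(I$_0$)}, \dots, {\rm(I$_j$)} hold at $z$. Then:

{\rm(a)} $q(\beta;G,\Gamma)\ge1-\theta$.

{\rm(b)} $\big|z\partial_z\log\big(Z_j^G(\Gamma)/Z_j^G(\emptyset)\big)\big|\le2\theta|\Gamma|$.

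{\rm(c)} Let $r\ge\Lambda_j$. Suppose every piece of level at most $j$ with different weights in $(G,\Gamma)$ and $(G',\Gamma')$ has a site at distance at least $r$ from $\beta$. Then
\[
|\log q(\beta;G,\Gamma)-\log q(\beta;G',\Gamma')|\le\exp(-r/\Lambda_j).
\]
\end{Lemma}
\bpr
Normalize the terms of $Z_j^G(\Gamma)$ to a probability distribution. Then $q$ is the probability that all pieces avoid $\beta$. The {\it anchor} of a piece is its lexicographically first site.

Condition on all pieces of level at least $i$, except for a possible piece of level $i$ anchored at $\alpha$. By (I$_i$), with the conditioned pieces added to $\Gamma$, such a piece is present with probability at most $\eta_i$. Now prescribe several distinct anchors, with levels $i_1,\dots,i_p$. Apply this bound repeatedly, always to the lowest remaining level. We find that all are present with probability at most $\eta_{i_1}\cdots\eta_{i_p}$.

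A piece of level $i$ not avoiding $\beta$ has at most $(3\Lambda_i)^n$ possible anchors. This gives (a).

Next take independent samples for $(G,\Gamma)$ and $(G',\Gamma')$. Form the graph on the pieces of both samples, joining those that are not compatible. A {\it chain from $\beta$} is a simple path in this graph whose first piece does not avoid $\beta$. Given the anchor of a piece of level $i$, a neighbour of level $i'$ has at most $(3\Lambda_i)^n(3\Lambda_{i'})^n$ possible anchors. Summing over samples, levels and anchors gives
\begin{equation}\label{chain}
\mathbb E\sum_{\text{chains }\Pi_1,\dots,\Pi_p\text{ from }\beta}m(\Pi_p)\le\theta^p .
\end{equation}

Call a piece {\it exceptional} if its two weights differ. Exchange between the two samples all components of the graph that contain no exceptional piece. This is an involution preserving probabilities.

For (b) take $(G',\Gamma')=(G,\emptyset)$. The logarithmic derivative is the difference of the expected sizes of the two samples. The exchanged components cancel in this difference. Every other piece ends a chain from a site of $\Gamma$. So (\ref{chain}) bounds the difference by $|\Gamma|\sum_{p\ge1}\theta^p\le2\theta|\Gamma|$.

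For (c), the involution bounds the difference of the two values of $q$ by the probability that a chain from $\beta$ reaches an exceptional piece. Such a chain has at least $r/\Lambda_j$ pieces. So the difference is at most $\theta^{r/\Lambda_j}$. Now use (a) and $\theta\le1/10$.
\epr

\subsection{The induction}
Put
\[
z_0=\frac{\eta_0}{2\kappa(1+R_2)^n},\qquad z_{j+1}=z_j\exp(-2/\sqrt{R_j}).
\]
Then $z_j\ge z_0/2$ for all $j$. We claim that (I$_j$) and (II$_j$) hold for $0<z\le z_j$.

For $\diam G\le R_2$ and $z\le z_0$ we have $\cD_0(G)\le z\cN(G)\le\eta_0/2$. This gives (II$_0$). By (W2), the pieces in (I$_0$) have the same weights in a box $G'$ of diameter at most $R_2$ around $\beta$. So their sum is at most $\exp(z\cN(G'))-1\le\eta_0$.

Assume the claim up to $j$, and let $z\le z_{j+1}$.

\medskip\noindent{\bf Step 1. Decreasing $z$ makes $\cD_j$ very small.}
A configuration $\omega$ in (\ref{defect}) has size $m>R_j$ and at most $\kappa m$ sites. By Lemma \ref{compare}(b), the operator $z\partial_z\log$ applied to its term gives at least $m-2\theta\kappa m\ge R_j/2$ on $(0,z_j]$. Comparing with (II$_j$) at $z_j$, we obtain
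\begin{equation}\label{tiny}
\exp\cD_j(G)-1\le2\exp(-\sqrt{R_j})\qquad\text{if }\diam G\le R_{j+2}.
\end{equation}

\medskip\noindent{\bf Step 2. Proof of (II$_{j+1}$).}
Suppose a coordinate $\beta_l$ ranges over an interval of length greater than $R_{j+2}$ on $G$. Let $b$ be its midpoint and $h=2R_{j+1}$. Put
\[
G_1=G\cap\{\beta_l\le b+h\},\qquad G_2=G\cap\{\beta_l\ge b-h\},\qquad G_{12}=G_1\cap G_2 .
\]
By (W1) and (W2), $\cN(G)+\cN(G_{12})=\cN(G_1)+\cN(G_2)$.

Let $\Gamma=G\cap\{\beta_l\ge b\}$. By (W2),
\[
Z_j^G(\Gamma)=Z_j^{G_1}(\Gamma),\qquad Z_j^{G_2}(\Gamma)=Z_j^{G_{12}}(\Gamma).
\]
In each of the four boxes, write $Z_j(\Gamma)/Z_j(\emptyset)$ as a product of factors $q$ by adding the sites of $\Gamma$ one at a time. A piece of level at most $j$ whose weights in $G$ and $G_2$ differ has a site with $\beta_l\le b-h+\kappa R_j$. This site is at distance at least $R_{j+1}$ from $\Gamma$. The same is true for $G_1$ and $G_{12}$.

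By Lemma \ref{compare}(c), the logarithms of corresponding factors differ by at most $\exp(-R_j)$. Since $\cD_j(G_{12})\ge0$, it follows that
\[
\cD_j(G)\le\cD_j(G_1)+\cD_j(G_2)+2|G|\exp(-R_j).
\]

Each such cut multiplies the range of one coordinate by at most $2/3$. Starting from $\diam G\le R_{j+3}$, we reach boxes of diameter at most $R_{j+2}$ after $R_j^{O(n)}$ cuts in total. By (\ref{tiny}),
\[
\cD_{j+1}(G)\le\cD_j(G)\le R_j^{O(n)}\exp(-\sqrt{R_j})\le1 .
\]

\medskip\noindent{\bf Step 3. Proof of (I$_{j+1}$).}
Let $G'$ consist of the sites of $G$ within $R_{j+2}/2$ of $\beta$. Let $\Pi$ be a piece of level $j+1$ that contains $\beta$ and avoids $\Gamma$. By (W2), $W_G(\Pi)=W_{G'}(\Pi)$.

Consider a piece of level at most $j$ which fails to avoid $\Gamma$, or which has different weights in $G$ and $G'$. It has a site at distance at least $R_{j+1}/2$ from $\Pi$. Add the at most $\kappa R_{j+1}$ sites of $\Pi$ one at a time and apply Lemma \ref{compare}(c). Since $\kappa R_{j+1}\exp(-R_j/2)\le\log2$, we get
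\[
\frac{Z_j^G(\Gamma\cup\Pi)}{Z_j^G(\Gamma)}\le2\,\frac{Z_j^{G'}(\Pi)}{Z_j^{G'}(\emptyset)} .
\]
So the sum in (I$_{j+1}$) is at most twice the sum in (\ref{defect}) for $G'$. By (\ref{tiny}) this is at most $4\exp(-\sqrt{R_j})\le\eta_{j+1}$. The induction is complete.

\medskip\noindent{\bf End of the proof of Proposition \ref{bound}.}
Take $z=z_0/2$. A single pair $(S,m)$ is a piece, whose level is the least $j$ with $m\le R_j$. By Lemma \ref{compare}(a),
\[
Z^G_{j-1}(S)/Z^G_{j-1}(\emptyset)\ge(1-\theta)^{\kappa m}\ge2^{-m}.
\]
Hence (I$_j$) with $\Gamma=\emptyset$ gives the proposition with $A=4/z_0$.
\epr

\section{Singular hypersurfaces in the region of non-universality}
From now on $G=\Delta$, the types $T_1,\dots,T_k$ are fixed, and $I,J$ are subsets of $\{1,\dots,k\}$. We omit the subscript $I$ for the whole set.

\subsection{Two bounds for the number of solutions}
The number $N^0$ sees only the component of the stratum on which the singular points are in general position. To control the other components, put
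\[
U^+(S,J)=\begin{cases}U_\Delta(S,J),&|J|\le m_0,\\ U^\ep_\Delta(S,J),&|J|>m_0.\end{cases}
\]
Let $N_I^+$ be the right side of (\ref{decomp}) with $U^+$ in place of $U_G$. By (\ref{small}),
\begin{equation}\label{agree}
N_I^0=N_I^+=P_I\qquad\text{for }|I|\le m_0 .
\end{equation}

\begin{Lemma}\label{sandwich}
If $Ck\le d^n$ and $\ep$ is sufficiently small, then $N^0\le N\le N^+$.
\end{Lemma}
\bpr
{\it The lower bound.} Put $b=\lceil k^{1/n}\rceil$ and $b'=n(s+1)b$. We may assume $b'+2\le D$. Choose $k$ points of a grid with $b^n$ points in $\mC^n\subset\mP^n$, over which $\pi$ is \'etale, and lift them to $X$. Polynomials of degree less than $(s+1)b$ in each variable realize arbitrary $s$-jets at these points.

By semicontinuity, for general $p_1,\dots,p_k$ the scheme $\Sigma\subset X$ defined by $\prod\fm_{p_i}^{s+1}$ imposes independent conditions on forms of degree $b'$ in the embedding given by $H$. Its ideal in the ambient projective space is then $(b'+1)$-regular. So $H^0(L)\to L|_\Sigma$ is onto, and the sections of $L$ vanishing on $\Sigma$ embed $X\setminus\Sigma$.

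Consequently a general hypersurface containing general $\xi_1,\dots,\xi_k$ has the prescribed types. By Bertini's theorems it is smooth elsewhere, and irreducible if $n\ge2$. The $N^0$ zeros counted by $\deg w$ are isolated and lie over the generic point of $Y=\prod Y_{T_i}$. So they are all counted in $N$.

{\it The upper bound.} Work over the field $\Omega$ of Lemma \ref{mass} for the perturbed system. The equations on $Y\times\mathbb A^c$, where $c=\sum c(T_i)$, read
\[
\big(f_\lambda+\ep f^{(i)}_\lambda\big)\big|_{\xi_i}=0,\qquad i=1,\dots,k .
\]
Here $f_\lambda$ and the $f_\lambda^{(i)}$ are independent generic affine families of sections. For $\ep\ne0$ the perturbed system spans at every point of $Y$. So its incidence variety is irreducible, and all the zeros are the generic ones described in Lemma \ref{mass}.

Each solution counted in $N$ gives a zero at $\ep=0$. This zero is isolated. Indeed, at a nearby zero the jets lie in $\overline{T_i}$, hence in $T_i$, and they determine the $\xi_i$. By persistence, for small $\ep\in K^*$ we get $N$ distinct zeros close to these.

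Let $|J|\le m_0$. At each of the original zeros the points are distinct, so $w_J$ spans $Q_J$ there. Hence each $w^{(i)}_{\beta,\phi}$ with $i\in J$ is a combination of the vectors of $w_J$, with coefficients that are regular, and so bounded, nearby. For small $\ep$, the place $v$ induced by a nearby zero therefore satisfies $\ep w^{(i)}_{\beta,\phi}\in\fm_vM_J$. Thus $\mu^\ep(v_J)=\mu(v_J)$ whenever $|J|\le m_0$.

By Lemma \ref{mass}, $N$ is at most the total mass $\mu^\ep$ of the places with this property. By Lemma \ref{factor}, that total is at most $N^+$.
\epr

\subsection{Convergence of the universal series}
We use the classical criterion of \cite{GK} in the following form.

\begin{Lemma}\label{GK}
Let $V$ be a finite set, and let complex numbers $b_S$ be given for its nonempty subsets. Let $\Xi(V)$ be the sum of $\prod b_S$ over all families of disjoint subsets. Suppose that, for some $\gamma>1$ and all $x\in V$,
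\[
\sum_{S\ni x}|b_S|\gamma^{|S|}\le\gamma-1 .
\]
Then $\Xi(V)\neq0$, $|\log\Xi(V)|\le|V|\log\gamma$, and $|\partial\log\Xi(V)/\partial b_S|\le\gamma^{|S|}$. The logarithm is the branch vanishing at $b=0$.
\end{Lemma}
\bpr
We show by induction on $|V'|$ that $|\Xi(V')/\Xi(V'\setminus x)-1|\le1-1/\gamma$ for $x\in V'\subset V$. The quantity to be bounded is
\[
\sum_{x\in S\subset V'}b_S\,\frac{\Xi(V'\setminus S)}{\Xi(V'\setminus x)} .
\]
By induction each ratio here has modulus at most $\gamma^{|S|-1}$, which gives the claim. Multiplying the ratios gives all three assertions, since $\partial\Xi(V)/\partial b_S=\Xi(V\setminus S)$.
\epr

Define $a_I^0$ and $a_I^+$ from $N_I^0$ and $N^+_I$ as in (\ref{resid}). Take $\ep$ so small that (\ref{domin}) holds for all $J$.

\begin{Lemma}\label{cumul}
For $d\ge d_0+s$, both $|a_I^0|$ and $|a_I^+|$ are at most $|I|!\,C^{|I|}(d+1)^n\prod_{i\in I}g_i$.
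\end{Lemma}
\bpr
Let $U$ be either $U_\Delta$ or $U^+$. Take $V=\Delta$ and
\[
b_S(z)=\sum_JU(S,J)\prod_{i\in J}z_i .
\]
By (\ref{decomp}), the number to be bounded is the coefficient of $\prod_{i\in I}z_i$ in $\log\Xi$.

Let $\gamma=1+1/\kappa$ and $r=1/(6\kappa A)$, and suppose $\sum g_i|z_i|\le r$. Apply Proposition \ref{bound} to the weights (\ref{W}) with $\rho_i=|z_i|/r$. Using (\ref{domin}) and $\gamma^{\kappa}\le3$, we get
\[
\sum_{S\ni\beta}|b_S(z)|\gamma^{|S|}\le\sum_{m\ge1}(3Ar)^m\le\frac1\kappa .
\]
By Lemma \ref{GK}, $\log\Xi$ is holomorphic in this region and bounded by $|\Delta|\le(d+1)^n$. Apply Cauchy's estimate with $|z_i|=r/(|I|g_i)$ for $i\in I$, and use $|I|^{|I|}\le3^{|I|}|I|!$.
\epr

\noindent{\bf Proof of Theorem \ref{conv}.}
Put $d_I=d_0+s+\ell|I|$. For $d\ge d_I$ we have $a_I=a_I^0$ by (\ref{agree}). So the polynomial $a_I$ obeys the bound of Lemma \ref{cumul} for all $d\ge d_I$, and has degree at most $n$. Lagrange interpolation at $d_I,2d_I,\dots,(n+1)d_I$ extends the bound to $0\le d\le d_I$. The extra factor is at most $Cd_I^n$, which is absorbed in $C^{|I|}$.
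\epr

\subsection{Comparison with the universal polynomial}
\noindent{\bf Proof of Theorem \ref{main}.}
Take $B$ large. Then $s^Bk\le d^n$ implies that Lemma \ref{sandwich} applies and that $m_0\ge d/(2\ell)\ge1$. By Lemma \ref{one} it also gives $P_{\{i\}}\ge g_id^n/2$.

For $|I|\ge2$ put $b_I=a_I/\prod_{i\in I}P_{\{i\}}$, and put $b_I=0$ for $|I|=1$. Define $b_I^0$ and $b_I^+$ in the same way. With $V=\{1,\dots,k\}$, the quotients of $P,N^0,N^+$ by $\prod P_{\{i\}}$ are the sums $\Xi(V)$ for $b,b^0,b^+$.

By Theorem \ref{conv} and Lemma \ref{cumul}, all three families satisfy
\begin{equation}\label{bI}
|b_I|\le|I|!\,(C/d^n)^{|I|-1}.
\end{equation}
Any family obeying (\ref{bI}) satisfies
\[
\sum_{I\ni i}|b_I|2^{|I|}\le\sum_{m\ge2}m2^m(Ck/d^n)^{m-1}\le1 .
\]
So Lemma \ref{GK} applies with $\gamma=2$ on the whole convex set defined by (\ref{bI}). In particular $P$, $N^0$ and $N^+$ are positive.

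By (\ref{agree}), the three families agree for $|I|\le m_0$. Integrate the bound on the derivatives along the segment from $b$ to $b^0$, or to $b^+$. For $N^*=N^0$ and $N^*=N^+$ this gives
\[
\Big|\log\frac{N^*}P\Big|\le\sum_{m>m_0}\binom km2^{m+1}m!\Big(\frac C{d^n}\Big)^{m-1}\le k\Big(\frac{Ck}{d^n}\Big)^{m_0}.
\]
The factor $k\le d^n\le(2\ell m_0)^n$ is absorbed in $C^{m_0}$. Since $N^0\le N\le N^+$, we conclude, after enlarging $B$, that
\[
\left|\frac NP-1\right|\le\Big(\frac{s^Bk}{d^n}\Big)^{m_0}\le\Big(\frac{s^Bk}{d^n}\Big)^{d/(2\ell)} .
\]
\epr

\appendix
\section{Appendix: some explicit calculations}
We prove Proposition \ref{asym}. By Theorem \ref{main} we may replace $N$ by $P$ in both parts.

\subsection{The first correction}
Replace $b_I$ by $\lambda^{|I|-1}b_I$. By (\ref{bI}), Lemma \ref{GK} applies for $|\lambda|\le R=d^n/(Ck)$. So $\log\Xi$ is holomorphic and bounded by $k$ on this disc. Its linear term is $\lambda\sum_{|I|=2}b_I$. For $R\ge2$, Cauchy's estimates bound the remainder at $\lambda=1$ by $2k/R^2=O(k^3/d^{2n})$. This is part (a).

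\subsection{Positive density}
By (\ref{Phi}) and Lemma \ref{one}, the functions $\Phi/d^n$ converge near the origin to $\Phi_0=H^n\sum g_iz_i+O(z^2)$. So for small $\rho_0$ and large $d$, the equations $z_i\partial_i\Phi=k_i$ have a unique small solution $\zeta$. It is positive, with $g_i\zeta_i$ comparable to $k_i/d^n$.

We have $1-\cos\langle\mathbf m,\vartheta\rangle\le\frac12|\mathbf m|\sum m_i\vartheta_i^2$. Together with Theorem \ref{conv}, this shows that for small $\rho_0$ the linear terms of $\Phi$ dominate on the torus $z_i=\zeta_i\exp(\sqrt{-1}\,\vartheta_i)$, $|\vartheta_i|\le\pi$. Thus
\[
\operatorname{Re}\Phi(z)\le\Phi(\zeta)-c'd^n\sum g_i\zeta_i\vartheta_i^2
\]
for some $c'>0$. Laplace's method, applied to Cauchy's integral for the coefficient of $z^\bk$ in $\exp\Phi$ over this torus, gives part (b).

\end{document}
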